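\documentclass[aps,prd,preprint,tightenlines,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\lpp}[1]{\lambda''_{#1}}
\newcommand{\ca}{{\cal A}}
\newcommand{\cd}{{\cal D}}
\newcommand{\GeV}{{\rm GeV}}
\begin{document}

\title{Simultaneous Bounds on All Baryon Number Violating Couplings\\
from Neutrino Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If bilinear R-parity violation generates the neutrino masses, nucleon
stability limits the baryon number violating couplings $\lambda''$.
The known limits apply to one coupling at a time. We point out that two
nonzero neutrino masses force two independent lepton flavor structures
into the decay amplitudes, and that this leaves no flat direction among
the nine couplings. For superpartners at 1 TeV, $\tan\beta=10$ and a
solar mass generated by the bottom loop, a leading order calculation
gives $|\lambda''_{\rm all}|<10^{-8}$ with all nine complex couplings
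present together. For a single coupling it gives
$|\lambda''_{\rm any}|<3\times10^{-11}$, two orders of magnitude below
the previous bound at the same masses.
\end{abstract}

\maketitle

The gauge symmetries of the supersymmetric standard model permit the
superpotential terms
\begin{equation}\label{W}
 \epsilon_n\,\mu L_nH_2+\sum_i\sum_{j<k}\lpp{ijk}U_iD_jD_k ,
\end{equation}
which break the lepton number L and the baryon number B. Here $U_i$ and
$D_j$ are the singlet antiquarks, colors are contracted antisymmetrically,
and $\lpp{ikj}=-\lpp{ijk}$. The first term and its soft counterpart can
account for the neutrino masses \cite{BRPV}. Oscillation data then fix
the amount of L violation, and nucleon stability becomes a statement
about $\lambda''$ alone. Chun and Lee \cite{CL} used the atmospheric mass
in this way and found $\lambda''_{\rm any}<10^{-9}$ for superpartners at
300 GeV. Each of their limits supposes that the other eight couplings
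vanish. When all nine are present, they feed a smaller number of decay
modes and may cancel each other. We will show that the second neutrino
mass forbids such cancellations. It requires two independent directions
of L violation in lepton flavor space, so that every search for a decay
into a neutrino bounds two amplitudes. The two amplitudes weigh the charm
and top couplings differently, and the resulting linear system can be
inverted.

\medskip

Let us recall what is already known. For squarks at 1 TeV, tree level
proton decay gives $\lambda'\lambda''\lesssim10^{-24}$ for light flavors
\cite{HK}, where $\lambda'$ is the coupling of $LQD$. Left-right squark
mixing adds modes that conserve B+L \cite{Vi}. Heavy flavors are reached
through loops of charged bosons and charginos \cite{CRS,SV}, which led to
the estimates \cite{SV,BP}
\begin{equation}\label{old}
 \lambda'\lambda''\lesssim10^{-9},\qquad
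 \epsilon_n\lpp{213}\lesssim10^{-12},\qquad
 \epsilon_n\lpp{223}\lesssim10^{-13}.
\end{equation}
Vertex loops of this kind were evaluated in Ref.~\cite{FPZ} for
multilepton decays. The tree level limits were updated with lattice input
in Ref.~\cite{CDD}, whose authors stress that nucleon decay constrains
only certain directions in coupling space. Effective theory analyses
bound heavy flavor operators individually \cite{EFT}, or a few light
quark operators jointly \cite{FLM}. We use these decay mechanisms below.
To our knowledge, no earlier nucleon decay analysis bounds the nine
$\lambda''$ together.

\medskip

We work in the basis in which the first term of Eq.~(\ref{W}) is rotated
away. It leaves the couplings $\ell_n(m_k/m_b)L_nQ_kD_k$, where
$\ell_n=\epsilon_nh_b$ and $h_f$ denotes a Yukawa coupling. The soft term
$B_n\tilde L_nH_2$ induces the sneutrino expectation values
$v_n=\langle\tilde\nu_n\rangle^*\propto B_n$. Our assumptions are the
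following.
\begin{itemize}
\item[(a)] At the superpartner scale the soft masses are flavor
universal, the $A$ terms vanish, and $B_n$ is the only L violating soft
term in this basis.
\item[(b)] The sfermions, the heavy Higgs bosons, $\mu$, $M_2$ and
$|M_1|$ have a common value $M$. The phase of $M_1$ is arbitrary.
\item[(c)] The neutrino masses have no source other than $v_n$ and
$\epsilon_n$.
\end{itemize}
No assumption is made on the nine complex numbers $\lpp{ijk}$. Each
amplitude is computed at its lowest order in loops and in $v/M$, where
$v=174$ GeV. Numbers are quoted for $M=1$ TeV and $\tan\beta=10$.

The neutrino mass matrix is the sum of the tree term and the bottom loop
\cite{BRPV,REV}. Up to signs that can be absorbed in the vectors $x$ and
$y$,
\begin{eqnarray}\label{mass}
 m^\nu_{mn}&=&\frac12\left(\frac{g'^2}{M_1}+\frac{g^2}{M_2}\right)v_mv_n
 +\frac{3m_b^2\mu\tan\beta}{8\pi^2M^2}\,\ell_m\ell_n\nonumber\\
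 &\equiv&x_mx_n+y_my_n .
\end{eqnarray}
The tau loop is smaller than the bottom loop by
$m_\tau^4/3m_b^4\simeq0.06$, and by (a) the sneutrino loops only
renormalize the first term. We take the normal ordering, with $m_1=0$,
$m_2=0.0087$ eV and $m_3=0.050$ eV \cite{FIT}.

The algebra of Eq.~(\ref{mass}) is that of the see-saw model with two
singlets \cite{IR}. Write the $3\times2$ matrix $(x\;y)$ as $QR$, with
$Q^\dagger Q=1$ and $R$ square. Then $m^\nu=QRR^TQ^T$, so that
\begin{equation}\label{gram}
 m_2m_3=|\det R|^2=|x|^2|y|^2-|x^\dagger y|^2 .
\end{equation}
Hence $x$ and $y$ cannot be parallel. Suppose that a decay amplitude has
the form $\ca_n=c_xx_n+c_yy_n$, where $n$ is the neutrino flavor.
Projecting orthogonally to $x$, or to $y$, and using Eq.~(\ref{gram}),
we get
\begin{equation}\label{two}
 \sum_n|\ca_n|^2\ge|c_y|^2\,\frac{m_2m_3}{|x|^2},\qquad
 \sum_n|\ca_n|^2\ge|c_x|^2\,\frac{m_2m_3}{|y|^2}.
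\end{equation}
A lifetime limit therefore bounds $c_x$ and $c_y$ separately, although
the neutrino flavor is not observed. We normalize the numbers to
$|x|^2=m_3$ and $|y|^2=m_2$. For any other solution of Eq.~(\ref{mass}),
the limits on $c_y$ and $c_x$ are to be multiplied by $|x|/\sqrt{m_3}$
and $|y|/\sqrt{m_2}$, respectively.

The two vectors enter nucleon decay through
\begin{equation}\label{kd}
 \kappa_n=\frac{g'^2v_n}{M_1}\propto x_n,\qquad
 \delta_n=-\frac{m_b\mu\tan\beta}{M^2}\,\ell_n\propto y_n .
\end{equation}
With $g^2=0.406$, $g'^2=0.131$ and $m_b=2.7$ GeV, their norms are
\begin{equation}\label{sizes}
 |\kappa|=5.65\times10^{-8},\qquad|\delta|=1.51\times10^{-6},
\end{equation}
corresponding to $(\sum|v_n|^2)^{1/2}=4.3\times10^{-4}$ GeV and
$|\ell|=5.6\times10^{-5}$. The value of $|\kappa|$ is that for $M_1>0$.
Any other phase increases it and strengthens the bounds.

\bigskip

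We turn to the operators with $\Delta{\rm B}=-\Delta{\rm L}$. Those with
$\Delta{\rm B}=\Delta{\rm L}$ give antineutrinos and can only add to the
rates. In two-component notation the vertices needed at tree level are
\begin{eqnarray}\label{vert}
 -{\cal L}&=&\lpp{ijk}\left[(U_iD_j)\tilde D_k+(U_iD_k)\tilde D_j
 +(D_jD_k)\tilde U_i\right]
 +\sqrt2g'{\cal Y}_f\tilde f^*(f\tilde B)\nonumber\\
 &&+\,\ell_n\frac{m_k}{m_b}\left[(\nu_nD_k)\tilde d_k
 +(\nu_nd_k-V^*_{uk}e_nu)\tilde D_k\right]
 -m_k\mu\tan\beta\,\tilde d_k\tilde D_k+{\rm h.c.},
\end{eqnarray}
where ${\cal Y}_f$ is the hypercharge and $V$ is the CKM matrix. Keeping
each color index attached to its field, define
\begin{equation}
 O_i=(D_jD_k)(U_i\nu_n),\quad O_j=(U_iD_k)(D_j\nu_n),\quad
 O_k=(U_iD_j)(D_k\nu_n).
\end{equation}
They obey the Fierz identity $O_i+O_j+O_k=0$. The bino equation of motion
gives $\sqrt2g'\tilde B=\kappa_n\nu_n$, and squark exchange yields
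\begin{equation}\label{tree}
 {\cal L}_{\rm tree}=\frac{\lpp{ijk}}{M^2}\left[
 \kappa_n\left(-\tfrac23O_i+\tfrac13O_j+\tfrac13O_k\right)
 -\delta_n\,\frac{m_j^2O_j+m_k^2O_k}{m_b^2}\right].
\end{equation}
The bino term equals $-\kappa_nO_i$, and so it survives for degenerate
squarks, in agreement with Ref.~\cite{FPZ}. The factor
$m^2_{\tilde u}-m^2_{\tilde d}$ in Ref.~\cite{CL} comes from assigning
one hadronic matrix element to three operators whose sum vanishes. In
the second term we keep only $k=b$, and return to the rest at the end.

\medskip

For $i=c,t$, a loop must turn $U_i$ into a left-handed quark $q=d,s$ and
$D_k$ into a left-handed $u$. The result is the operator
$(\bar q\bar u)(D_j\nu_n)$ with $j=d,s$. Besides the $W$ couplings, the
vertices involved are
\begin{eqnarray}\label{vert2}
 {\cal L}&=&h_iV^*_{iq}\left[H_2^{+*}(\bar U_i\bar q)
 +\tilde U_i^*(\bar{\tilde H}_2\bar q)\right]
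 +h_kV_{uk}\left[H_1^{-*}(\bar D_k\bar u)
 +\tilde D_k^*(\bar{\tilde H}_1\bar u)\right]\nonumber\\
 &&-\,gV_{uk}\tilde d_k(\bar{\tilde W}\bar u)
 -g\,\tilde e_n^*(\tilde W\nu_n).
\end{eqnarray}
We quote the coefficient of this operator in units of
\begin{equation}\label{unit}
 \frac{\lpp{ijk}\;m_iV_{iq}^*\;m_kV_{uk}}{32\pi^2v^2M^2},
\end{equation}
dropping a common sign, and we call the squared Euclidean loop momentum
$z$. The two quark lines can be joined by bosons, by higgsinos, or by a
line that is partly bosonic and partly fermionic.

Consider boson exchange first, acting on the Lorentz scalar $(U_iD_k)$.
The $W$ needs a mass insertion on each line. In unitary gauge its
propagator contributes $(g^2/2)(4+z/M_W^2)/(z+M_W^2)$, with
$g^2/2=M_W^2/v^2$. The charged Higgs boson has the couplings
$(m_i/v)\cot\beta$ and $(m_k/v)\tan\beta$, whose product is independent
of $\beta$. It cancels the divergence of the $W$ term, since
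\begin{equation}
 \frac{z+4M_W^2}{z+M_W^2}-\frac{z}{z+M^2}
 =\frac{3M_W^2}{z+M_W^2}+\frac{M^2}{z+M^2}.
\end{equation}
With $p$ squark propagators inside the loop, the integral is
\begin{equation}\label{Fp}
 F^{(p)}_{ik}=\int_0^\infty\!\frac{z\,dz}{(z+m_i^2)(z+m_k^2)}
 \left[\frac{3M_W^2}{z+M_W^2}+\frac{M^2}{z+M^2}\right]
 \left(\frac{M^2}{z+M^2}\right)^p .
\end{equation}
The operator $O_j$ has $p=0$. Each of $O_i$ and $O_k$ equals $-O_j/2$
plus a term in which $U_iD_k$ forms a Lorentz tensor, and the latter
vanishes after the angular integration. For these two operators $p=1$ in
the bino term, and $p=2$ in the term with left-right mixing. Boson
exchange thus gives
\begin{equation}\label{bos}
 \tfrac13\kappa_n\left(2F^{(0)}_{ik}+F^{(1)}_{ik}\right)
 +\delta_nF^{(2)}_{ib},
\end{equation}
where the last term is present for $k=b$.

Higgsino exchange needs both $\tilde U_i$ and $\tilde D_k$ in the loop.
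The $\lambda''$ vertex supplies only one of them, so the other must come
from the vertex that emits the neutrino. For the bino vertex the
integrand is odd in the loop momentum and gives zero. For the $\ell_n$
vertex there is one diagram, with insertions of $m_b$ and $\mu$. It gives
\begin{equation}\label{hino}
 \frac{2M^2\,\ell_nm_b\mu}{\sin\beta\cos\beta}
 \int_0^\infty\frac{dz}{(z+M^2)^3}=-\frac{\delta_n}{\sin^2\beta}.
\end{equation}

In the mixed diagrams the neutrino is emitted where the scalar and
fermion lines meet. Two of them have a Higgs--higgsino--neutral gaugino
vertex there. They are mapped into each other by $U_i\leftrightarrow
D_k$, $q\leftrightarrow u$ and $H_2^+\leftrightarrow H_1^-$. Since the
two Higgs fields have opposite gauge charges, these diagrams cancel for
equal squark masses.

In the remaining diagrams, the $H_2^+$ from the up-type line turns into a
slepton through $B_n$, and the slepton meets a charged wino. Up to a
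relative correction of order $\cot^2\beta$, the scalar propagator is
$(v_n/v)\sin\beta\,M^2/[(z+M^2)(z+M_W^2)]$. The wino reaches the
down-type line by mixing with $\tilde H_1$, or through left-right squark
mixing. From Eqs.~(\ref{vert}) and (\ref{vert2}) and the chargino mass
matrix, these two routes give
\begin{equation}
 -\frac{g\,m_k(M_2+\mu\tan\beta)}{(z+M^2)^3}\qquad\mbox{and}\qquad
 -\frac{g\,m_k\,\mu\tan\beta}{(z+M^2)^3},
\end{equation}
so they add. Each of the two fermion chains carries one power of the loop
momentum. The angular average and the identity
$(D\sigma^\mu\bar q)(\nu\sigma_\mu\bar u)=2(D\nu)(\bar q\bar u)$ turn
these into $z/2$. The wino box therefore contributes $\kappa_n\Delta_i$,
with
\begin{equation}\label{box}
 \Delta_i=e^{i\phi}\,\frac{g^2}{g'^2}\,(1+2\tan\beta)J_i,\qquad
 J_i=\int_0^\infty\!\frac{M^6z^2\,dz}{(z+m_i^2)(z+M_W^2)(z+M^2)^4}.
\end{equation}
Here $\phi$ is the phase of $M_1$, up to an overall sign that we will not
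need.

Collecting Eqs.~(\ref{bos}), (\ref{hino}) and (\ref{box}), the loop
factors that multiply $\kappa_n$ and $\delta_n$ are
\begin{equation}\label{FxFy}
 F^x_{ik}=\tfrac13\left(2F^{(0)}_{ik}+F^{(1)}_{ik}\right)+\Delta_i,
 \qquad F^y_i=F^{(2)}_{ib}-\frac1{\sin^2\beta}.
\end{equation}
The integrals follow from partial fractions. With $m_c=1.3$, $m_b=4.2$,
$M_W=80.4$ and $m_t=163$ GeV in the denominators,
$(F^{(0)},F^{(1)},F^{(2)})$ is $(27.7,26.6,26.0)$ for $cb$,
$(38.0,36.9,36.4)$ for $cs$ and $cd$, and $(5.1,4.1,3.6)$ for the top
quark with any $k$. Also $J_c=0.312$ and $J_t=0.267$. Thus
\begin{eqnarray}\label{num}
 &&F^y_c=25.0,\qquad F^y_t=2.6,\qquad F^x_t=4.8+17.4\,e^{i\phi},
 \nonumber\\
 &&F^x_{cb}=27.3+20.3\,e^{i\phi},\qquad
 F^x_{cs}=F^x_{cd}=37.7+20.3\,e^{i\phi}.
\end{eqnarray}

Charm and top can be separated provided that the determinant
\begin{equation}\label{det}
 \cd=F^y_cF^x_t-F^y_tF^x_{cb}=49+382\,e^{i\phi}
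\end{equation}
is nonzero. We find $13.3<|\cd|/F^y_c<17.3$ for every $\phi$. This is not
an accident of the reference point. For $M\gg m_t$ one has
$F^{(1)}=F^{(0)}-1$, $F^{(2)}=F^{(0)}-3/2$ and $J_i=1/3$, and then
\begin{equation}\label{det2}
 \cd=\left(F^{(0)}_{cb}-F^{(0)}_{tb}\right)
 \left[\frac76+\frac1{\sin^2\beta}
 +e^{i\phi}\frac{g^2}{3g'^2}(1+2\tan\beta)\right].
\end{equation}
The first factor is positive by Eq.~(\ref{Fp}). In the second, the box
term exceeds the other two in modulus for all $\tan\beta\ge2$.

\bigskip

We can now write down the hadronic amplitudes. Including the QCD factor
$\eta=1.37$ for the running from 1 TeV to 2 GeV \cite{CDD}, the
coefficient of $(\bar q\bar u)(D_j\nu_n)$ is
\begin{eqnarray}\label{XY}
 C_{jq}&=&N\left(\kappa_nX_{jq}+\delta_nY_{jq}\right),\qquad
 N=\frac{\eta\,m_bV_{ub}}{32\pi^2v^2M^2},\nonumber\\
 X_{jq}&=&\sum_{i=c,t}\sum_k\lpp{ijk}\,m_iV^*_{iq}\,r_kF^x_{ik},\qquad
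 Y_{jq}=\sum_{i=c,t}\lpp{ij3}\,m_iV^*_{iq}\,F^y_i,
\end{eqnarray}
where $r_k=m_kV_{uk}/m_bV_{ub}$. In these prefactors we use quark masses
at the scale $m_t$, namely $m_c=0.59$ GeV, $m_b=2.7$ GeV,
$m_s/m_b=0.0186$ and $m_d/m_s=0.05$. We take $|V_{us}|=|V_{cd}|=0.225$,
$|V_{cs}|=0.973$, $|V_{ub}|=0.0037$, $|V_{td}|=0.0086$ and
$|V_{ts}|=0.041$. Then $|r_s|=1.13$, $|r_d|=0.245$, and
\begin{eqnarray}
 &&m_c|V_{cd}|,\ m_c|V_{cs}|,\ m_t|V_{td}|,\ m_t|V_{ts}|
 =0.133,\ 0.574,\ 1.40,\ 6.68\ \GeV,\nonumber\\
 &&|N\kappa|=8.09\times10^{-23}\ \GeV^{-3},\qquad
 |N\delta|=2.16\times10^{-21}\ \GeV^{-3}.
\end{eqnarray}
The coupling $\lpp{112}$ contributes at tree level through
$C_0=\eta\kappa_n\lpp{112}/M^2$, which points along $x$.

The lattice form factors of Ref.~\cite{LAT}, in GeV$^2$, and isospin
symmetry give
\begin{eqnarray}\label{amp}
 \ca_p\equiv\ca(p\to K^+\nu)&=&0.134\,C_{sd}+0.049\,C_{ds}+0.098\,C_0,
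 \nonumber\\
 \ca_0\equiv\ca(n\to K^0\nu)&=&0.134\,C_{sd}-0.054\,C_{ds}+0.041\,C_0,
 \nonumber\\
 \ca_\pi\equiv\ca(n\to\pi^0\nu)&=&0.131\,C_{dd},
\end{eqnarray}
after a sign has been absorbed in each coefficient. The width into a
meson $P$ is $(m_N/32\pi)(1-m_P^2/m_N^2)^2|\ca|^2$, summed over neutrino
flavors. The Super-Kamiokande limits on these three modes are
$5.9\times10^{33}$, $7.8\times10^{32}$ and $1.4\times10^{33}$ years
\cite{SKnu}, so that
\begin{equation}\label{exp}
 |\ca_p|<2.7\times10^{-32},\quad|\ca_0|<7.4\times10^{-32},\quad
 |\ca_\pi|<4.1\times10^{-32}.
\end{equation}
By Eq.~(\ref{two}), these limits hold separately for the $\kappa$ part
and the $\delta$ part of each amplitude. This makes six inequalities.

A seventh comes from the decay $n\to K^+\mu^-$, which was identified in
Ref.~\cite{CL}. The higgsino $\tilde H_2^+$ contains the antimuon with a
mixing of modulus $\theta=m_\mu|v_\mu|/(\mu v\cos\beta)$, which is
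$1.8\times10^{-9}$ for $|x_\mu|/|x|=0.7$. Exchange of $\tilde U_i$ gives
$|\ca|=0.103\,\eta\,\theta\,|G|/(M^2v\sin\beta)$, with $G$ defined below.
The limit of $5.7\times10^{31}$ years \cite{Frejus} means
$|\ca|<2.8\times10^{-31}$, or
\begin{equation}\label{G}
 G\equiv\lpp{212}m_cV^*_{cd}+\lpp{312}m_tV^*_{td},\qquad
 |G|<1.9\times10^{-13}\ \GeV .
\end{equation}
A limit weaker by a factor of 50 would serve equally well for the
simultaneous bounds, so the value of $x_\mu$ is unimportant for them.

\medskip

The seven inequalities form a triangular system, which we solve in four
steps. We use the triangle inequality throughout, and the least favorable
$\phi$ at each step.

The $\delta$ parts of Eq.~(\ref{amp}) do not contain $C_0$. Forming
$\ca_\pi$, $\ca_p-\ca_0$ and $0.054\ca_p+0.049\ca_0$, we get
\begin{equation}\label{Ylim}
 |Y_{dd}|,\ |Y_{ds}|,\ |Y_{sd}|<(1.45,\ 4.54,\ 1.71)\times10^{-10}\ \GeV .
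\end{equation}
The first two involve only $\lpp{213}$ and $\lpp{313}$, and unitarity
gives $|V_{cd}V_{ts}-V_{cs}V_{td}|=|V_{ub}|$. Therefore
\begin{eqnarray}\label{s1}
 |\lpp{213}|&\le&\frac{|V_{ts}Y_{dd}|+|V_{td}Y_{ds}|}{|V_{ub}|\,m_cF^y_c}
 <1.8\times10^{-10},\nonumber\\
 |\lpp{313}|&\le&\frac{|V_{cs}Y_{dd}|+|V_{cd}Y_{ds}|}{|V_{ub}|\,m_tF^y_t}
 <1.55\times10^{-10}.
\end{eqnarray}

The second step uses the $\kappa$ part of $\ca_\pi$, which requires
$|X_{dd}|<3.9\times10^{-9}$ GeV. By Eqs.~(\ref{det}) and (\ref{XY}), the
$k=b$ term of any $X_{jq}$ can be written as
\begin{equation}\label{id}
 X^{(b)}_{jq}=\frac{F^x_{cb}}{F^y_c}\,Y_{jq}
 +\frac{\cd}{F^y_c}\,\lpp{3j3}\,m_tV^*_{tq},
\end{equation}
where $|F^x_{cb}|/F^y_c\le1.9$. Equations (\ref{Ylim}) and (\ref{s1})
then give $|X^{(b)}_{dd}|<4.0\times10^{-9}$ GeV. The rest of $X_{dd}$ is
\begin{equation}\label{Xs}
 X^{(s)}_{dd}=r_s\left[\lpp{212}m_cV^*_{cd}\,(F^x_{cs}-F^x_t)
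 +G\,F^x_t\right].
\end{equation}
The box nearly cancels in the difference, and
$30\le|F^x_{cs}-F^x_t|\le36$. The term with $G$ is negligible. Using
Eq.~(\ref{G}) once more for $\lpp{312}$, we obtain
\begin{equation}\label{s2}
 |\lpp{212}|<\frac{(3.9+4.0)\times10^{-9}}{1.13\times0.133\times30}
 =1.75\times10^{-9},\qquad|\lpp{312}|<1.66\times10^{-10}.
\end{equation}

In the third step we note that every coupling in $X_{ds}$ is now bounded.
Equation (\ref{id}) limits its $k=b$ term to $1.9\times10^{-8}$ GeV.
Equations (\ref{num}) and (\ref{s2}) limit its $k=s$ term to
$9.4\times10^{-8}$ GeV. Hence $|X_{ds}|<1.13\times10^{-7}$ GeV. The
$\kappa$ part of $\ca_p-\ca_0=0.103\,C_{ds}+0.057\,C_0$ then requires
$|C_0|<1.8\times10^{-29}\ \GeV^{-2}$, that is,
\begin{equation}\label{s3}
 |\lpp{112}|<2.4\times10^{-16}.
\end{equation}

In the last step we eliminate $C_0$ by forming
\begin{equation}
 0.098\,\ca_0-0.041\,\ca_p=0.00764\,C_{sd}-0.00730\,C_{ds}.
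\end{equation}
Its $\kappa$ part gives
$|X_{sd}|<0.956\,|X_{ds}|+1.35\times10^{-8}\ \GeV<1.22\times10^{-7}$ GeV.
The $k=d$ term of $X_{sd}$ is Eq.~(\ref{Xs}) with $r_s$ replaced by
$-r_d$, and it is below $2.1\times10^{-9}$ GeV. Solving Eq.~(\ref{id})
for $\lpp{323}$, and then $Y_{sd}$ for $\lpp{223}$, we find
\begin{eqnarray}\label{s4}
 |\lpp{323}|&<&\frac{1.24\times10^{-7}}{13.3\times1.40}=6.7\times10^{-9},
 \nonumber\\
 |\lpp{223}|&\le&\frac{|Y_{sd}|+m_t|V_{td}|F^y_t\,|\lpp{323}|}
 {m_c|V_{cd}|F^y_c}<7.4\times10^{-9}.
\end{eqnarray}

\medskip

Two couplings remain. By Eq.~(\ref{vert}), sbottom exchange lets
$\lpp{113}$ and $\lpp{123}$ induce $p\to\pi^0e_n^+$ and $p\to K^0e_n^+$
at tree level. The coefficient has modulus
$\eta|\lpp{1j3}V_{ub}\ell_n|/M^2$, and the form factors are $0.131$ and
$0.103\ \GeV^2$. Only $n=e,\mu$ is allowed kinematically, but these
components cannot both be small. Indeed, $x\times y$ is the null vector
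of $m^\nu$, and Eq.~(\ref{gram}) gives
\begin{equation}
 m_2m_3|U_{\tau1}|^2=|x_ey_\mu-x_\mu y_e|^2
 \le|x|^2\left(|y_e|^2+|y_\mu|^2\right),
\end{equation}
where $U$ is the lepton mixing matrix. With $|U_{\tau1}|=0.25$, near the
lower end of its allowed range \cite{FIT}, we have
$(|\ell_e|^2+|\ell_\mu|^2)^{1/2}\ge1.4\times10^{-5}$. The limits for
$e^+$ and $\mu^+$ are $2.4\times10^{34}$ and $1.6\times10^{34}$ years
with a pion, and $1.0\times10^{33}$ and $3.6\times10^{33}$ years with a
kaon \cite{SKl}. They bound the two amplitudes by $1.6\times10^{-32}$ and
$7.5\times10^{-32}$, so that for a single coupling
\begin{equation}\label{s5}
 |\lpp{113}|<1.7\times10^{-18},\qquad|\lpp{123}|<1.0\times10^{-17}.
\end{equation}

The other couplings can interfere in these modes. The relative weight of
$\lpp{112}$ is at most $|r_s|$. The charm and top couplings need one more
weak interaction, and we estimate their weight to be below
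$G_Fm_N^2\sim10^{-5}$. The limits (\ref{s5}) then relax to about
$10^{-13}$ at worst. Couplings of that size contribute no more than about
$10^{-13}$ GeV to $X_{jq}$ and $Y_{jq}$, which justifies their omission
from Eq.~(\ref{XY}). Altogether, for arbitrary moduli and phases of the
nine couplings,
\begin{equation}\label{ALL}
 \max_{ijk}|\lpp{ijk}|<10^{-8}\left(\frac{M}{1\ {\rm TeV}}\right)^{5/2}.
\end{equation}
The power of $M$ follows from $\kappa,\delta\propto M^{-1/2}$, and holds
up to the logarithms in Eq.~(\ref{Fp}).

\medskip

If only one coupling is present, the limits are much stronger. For the
four couplings with two heavy quarks we apply Eq.~(\ref{exp}) to the
$\delta$ part of $\ca_p$, which no bino or wino contribution can cancel.
The weakest result is
\begin{equation}\label{ANY}
 |\lpp{223}|<\frac{2.7\times10^{-32}}
 {0.134\,|N\delta|\,m_c|V_{cd}|F^y_c}=2.8\times10^{-11}.
\end{equation}
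For $\lpp{212}$ and $\lpp{312}$ we use Eq.~(\ref{G}), which reproduces
the limits of Ref.~\cite{CL} without improving them. For $\lpp{112}$ the
best limit comes from $p\to K^+\bar\nu$ through $\tilde D_2$ exchange,
with $|\ca|=0.134\,\eta|\lpp{112}||\ell|\,m_s/(m_bM^2)$.

All the results are listed in Table~\ref{tab}. At our reference point the
weakest limit of Ref.~\cite{CL} is $4\times10^{-9}$, even when a squark
splitting of order one is granted. Inserting
$|\epsilon|=|\ell|/h_b=3.6\times10^{-4}$ into Eq.~(\ref{old}) gives the
similar value $\lpp{213}\lesssim3\times10^{-9}$. Equation (\ref{ANY}) is
stronger than both by about two orders of magnitude, of which a factor of
about 8 is due to the newer lifetime limit.

\bigskip

Equation (\ref{ALL}) rests on the triangular form of the system, so we
should ask whether omitted terms can spoil that form. The following are
estimates of higher order effects, not a calculation of them. The
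dangerous terms are those that put couplings other than $\lpp{213}$ and
$\lpp{313}$ into $Y_{dd}$ or $Y_{ds}$. We evaluate them at the bounds
(\ref{s1})--(\ref{s4}).

The terms of order $m_s^2/m_b^2$ in Eq.~(\ref{tree}) let $\lpp{212}$ and
$\lpp{312}$ contribute about 3\% of the limits (\ref{Ylim}). The
corresponding term of $\lpp{112}$ is an isoscalar. It affects only
$Y_{sd}$, which accounts for less than 1\% of Eq.~(\ref{s4}). The
couplings $\lpp{i12}$ and $\ell_n$ also generate a derivative operator at
one loop \cite{SV}, of the form
$(D_1D_2)(\nu\,\sigma\!\cdot\!p\,\bar u)$. Its loop depends only on the
momenta of the neutrino and the up quark, so the equations of motion
reduce it to a term suppressed by $m_u$.

The largest effect comes from bottom loops, which rotate the lepton
flavor direction of the wino box relative to that of the bino. The angle
is $\vartheta\sim3|\ell|h_bv/[16\pi^2(\sum|v_n|^2)^{1/2}]\simeq0.07$. The
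box terms amount to at most $5\times10^{-9}$ GeV in $X_{dd}$ and
$7\times10^{-8}$ GeV in $X_{ds}$. Multiplied by
$\vartheta|\kappa|/|\delta|$, they are about 10\% and 40\% of the limits
(\ref{Ylim}). The total feedback is thus less than one half. Since the
system is linear, a solution exceeding our bounds by a factor $\rho$
would obey $\rho\le1+\rho/2$. These effects can therefore double the
bounds, but they open no flat direction.

The main hadronic uncertainty lies in $F^x_{cs}$ and $F^x_{cd}$, whose
integrals extend down to the charm mass. Leading QCD logarithms and the
quark condensate both increase these integrals, and we have included
neither. Nonfactorizable power corrections are not known. They would have
to cancel nearly all of $F^x_{cs}-F^x_t$ to remove the bound (\ref{s2}).
If $\lpp{212}$ is set to zero, these integrals drop out, and the same
steps bound the other eight couplings simultaneously by
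$2\times10^{-9}$. Allowing also for the lattice form factors, the choice
of scales and corrections of order $v^2/M^2$, we regard the numbers as
uncertain by a factor of two to three.

Assumption (b) serves to shorten the formulae. Mass splittings between
different multiplets keep the triangular form. The diagonal entries are
analytic in the masses and nonzero at our reference point, so the system
stays invertible outside a set of lower dimension. We have not treated
flavor violating soft masses, or a solar mass generated by sneutrino
loops.

\bigskip

In conclusion, the existence of two nonzero neutrino masses turns nucleon
stability into a bound on the whole set of B violating couplings. The
product $m_2m_3$ measures the misalignment between the two sources of L
violation, so each neutrino mode constrains two amplitudes. One is
dominated by the infrared logarithm of the $W$ loop, which favors charm.
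The other receives a wino box enhanced by $\tan\beta$, which treats charm
and top almost alike. Together with the charged lepton modes, they confine
all nine couplings below about $10^{-8}$ for superpartners at 1 TeV, and
any single coupling below about $3\times10^{-11}$.

\begin{table}[h]
\caption{\label{tab}
Upper bounds on $|\lpp{ijk}|$ for $M=1$ TeV and $\tan\beta=10$. Entries
marked $\sim$ are estimates. The last column evaluates the formulae of
Ref.~\cite{CL} at the same point, with
$m^2_{\tilde u}-m^2_{\tilde d}=M^2$ wherever a splitting is needed. Up to
logarithms, our bounds on the charm and top couplings scale as $M^{5/2}$,
and our first three single coupling bounds as $M^{3/2}$.}
\begin{ruledtabular}
\begin{tabular}{cccc}
Coupling & All nine together & One at a time &
Ref.~\cite{CL}, one at a time\\
\hline
$\lpp{112}$ & $2.4\times10^{-16}$ & $1.4\times10^{-19}$ & $3\times10^{-17}$\\
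$\lpp{113}$ & $\sim10^{-13}$      & $1.7\times10^{-18}$ & $3\times10^{-14}$\\
$\lpp{123}$ & $\sim10^{-13}$      & $1.0\times10^{-17}$ & $7\times10^{-14}$\\
$\lpp{212}$ & $1.8\times10^{-9}$  & $1.4\times10^{-12}$ & $1\times10^{-12}$\\
$\lpp{312}$ & $1.7\times10^{-10}$ & $1.4\times10^{-13}$ & $2\times10^{-13}$\\
$\lpp{213}$ & $1.8\times10^{-10}$ & $1.8\times10^{-11}$ & $8\times10^{-10}$\\
$\lpp{223}$ & $7.4\times10^{-9}$  & $2.8\times10^{-11}$ & $4\times10^{-9}$\\
$\lpp{313}$ & $1.6\times10^{-10}$ & $1.5\times10^{-11}$ & $2\times10^{-10}$\\
$\lpp{323}$ & $6.7\times10^{-9}$  & $2.6\times10^{-11}$ & $8\times10^{-10}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
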